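# Noise crosscorrelations roughen a passive field without any threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a field advected passively by the slope of a growing surface, when the two driving noises have a crosscorrelation that is odd in the wavevector. One-loop theories predict an instability beyond a finite crosscorrelation amplitude, leading to a smoother state. We show that no such threshold exists. Instead, once Galilean invariance is broken, arbitrarily weak crosscorrelations can make the field *rougher*. In one dimension they produce a logarithmic divergence in the continuum limit, whose coefficient we obtain exactly for all couplings. For weak advection by an Edwards-Wilkinson surface, at fixed cutoff, they destroy the smooth phase: the squared width grows as $t^{1/2}$ in three dimensions and as $\ln t$ in four. At the Galilean point with equal diffusivities they never increase the width, in any dimension.

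## I. Introduction

The steady state of a driven system can depend on the statistics of its noises. With two fields, these statistics include a crosscorrelation. A standard setting for studying its effects is a pair of coupled Kardar-Parisi-Zhang (KPZ) or Burgers equations, used to model drifting polymers [1] and magnetohydrodynamics [2]. Crosscorrelations have been reported to change amplitude ratios and exponents in such models [3].

Mukherjee [4] studied the one-dimensional (1D) version in which a Burgers field $v$ advects a passive field $b$. His one-loop renormalisation group (RG) flow runs away when a dimensionless crosscorrelation $\Phi$ exceeds $3/2$, if the two nonlinear couplings have the same sign, or $4/3$, if $v$ obeys a linear equation. Below these values, and for couplings of opposite sign, crosscorrelations were found to be irrelevant. The higher-dimensional problem with an Edwards-Wilkinson (EW) surface was left open. A later mode-coupling study [5] treated the Galilean invariant model with equal damping rates in $d$ dimensions. It predicted a roughness exponent that decreases continuously with $\Phi$.

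In this article we treat these questions without truncating a loop expansion, and reach different conclusions. The main result, Theorem 3, is a change of universality class caused by any nonzero crosscorrelation, with matching upper and lower bounds. Theorem 2 gives a 1D counterpart, covering all three cases of Ref. [4]. Theorem 1 shows that no roughening occurs at the Galilean point.

Section II defines the model, and Section III explains the mechanism. Section IV states and derives the results, and Section V summarises them. The technical estimates are proved in the Appendices.

## II. Model

Writing $v=\nabla h$ and $b=\nabla\phi$, the equations of Refs. [4,5] become

$$\partial_t h=\nu\Delta h+\tfrac{\lambda_1}{2}|\nabla h|^2+\xi,\tag{1}$$

$$\partial_t\phi=\mu\Delta\phi+\lambda_2\nabla h\cdot\nabla\phi+\eta .\tag{2}$$

The noises are centred, Gaussian and white in time, with spectra

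$$\langle\xi_k\xi_{-k}\rangle=2D_v\hat\rho^2,\quad \langle\eta_k\eta_{-k}\rangle=2D_b\hat\rho^2,\quad \langle\xi_k\eta_{-k}\rangle=2iD_\times\,\mathrm{sgn}(k_1)\hat\rho^2 .\tag{3}$$

Here $\hat\rho=\hat\rho(k/\Lambda)$ is a real, smooth, radial cutoff of compact support, with $\hat\rho(0)=1$. The parameters $\mu,\nu,D_v,D_b$ are positive. Positivity of the noise covariance requires

$$\Phi\equiv D_\times^2/(D_vD_b)\le 1 .$$

Both thresholds of Ref. [4] lie outside this range.

Let $A$ be the Fourier multiplier $-i\,\mathrm{sgn}(k_1)$. It is real, antisymmetric and orthogonal. We can realise (3) as

$$\eta=\frac{D_\times}{D_v}A\xi+\sqrt{1-\Phi}\;\eta_0,\tag{4}$$

where $\eta_0$ is independent of $\xi$ and has spectrum $2D_b\hat\rho^2$. We always take $\phi(\cdot,0)=0$, and $\mathbb E$ denotes the average over all randomness.

## III. Galilean invariance

This section is a guide to the results and is not used in the proofs.

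When $D_\times\neq0$, the model is invariant under $x\to-x$ only if also $\phi\to-\phi$. Coarse-graining may therefore add a term $c\,\partial_1h$ to (2), so that a tilt of $h$ makes $\phi$ grow. For $\lambda_1=\lambda_2$ a tilt can be removed by a change of frame, and hence $c=0$.

A term of this form was noticed in the Appendix of Ref. [4], where it was cancelled by a counterterm. However, Eq. (2) contains no such counterterm, and the term is strongly relevant. In a linear theory it adds a multiple of $c^2k_1^2/|k|^6$ to the usual $|k|^{-2}$ spectrum of $\phi$. This suggests that $\phi$ is rough up to $d=4$.

## IV. Scaling

We study the squared width and the height difference correlation,

$$W^2(t)=\mathbb E\,\phi(0,t)^2,\qquad G(x,t)=\mathbb E\,[\phi(x,t)-\phi(0,t)]^2 .$$

Subscripts $0$ and $1$ on these quantities indicate their values at $\Phi=0$ and $\Phi=1$.

### A. Absence of a threshold

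Let $\phi_0$ and $\phi_A$ solve (2) with $\eta$ replaced by $\eta_0$ and $A\xi$, respectively. Since (2) is linear in $\phi$,

$$\phi=\sqrt{1-\Phi}\,\phi_0+(D_\times/D_v)\,\phi_A .$$

Given $h$ and $\xi$, the field $\phi_0$ has zero mean. Hence, for all couplings and in all dimensions,

$$W^2=(1-\Phi)W_0^2+\Phi W_1^2,\qquad G=(1-\Phi)G_0+\Phi G_1,\tag{5}$$

with $W_1^2=(D_b/D_v)\,\mathbb E\phi_A^2$.

All terms in (5) are nonnegative. The values of $W$ or $G$ at any two $\Phi\in(0,1)$ thus agree up to constant factors, uniformly in $x$ and $t$. No exponent of these functions can change inside this interval. Also, $G\ge(1-\Phi)G_0$ rules out, for $\Phi<1$, the decrease of the roughness exponent predicted in Ref. [5]. What remains is to decide whether the behaviour changes as soon as $\Phi>0$.

### B. The Galilean point

**Theorem 1.** *Let $\lambda_1=\lambda_2=\lambda$, $\mu=\nu$ and $h(\cdot,0)=0$. For all $d$, $\lambda$, $\Lambda$, $t$ and $\Phi\le1$,*

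$$(1-\Phi)W_0^2(t)\le W^2(t)\le W_0^2(t).\tag{6}$$

This includes the strong coupling phase of (1). For $\Phi<1$, the growth exponent is therefore exactly that of the model without crosscorrelations.

*Proof.* By (5), it suffices to show $W_1\le W_0$. The case $\lambda=0$ is trivial. Write $\xi=\sqrt{2D_v}\,\rho*\zeta$, where $\zeta$ is space-time white noise, and let $D$ be the Malliavin derivative with respect to $\zeta$. The Cole-Hopf formula gives

$$h(0,t)=\frac{2\nu}{\lambda}\ln\mathbb E_B\exp\Big[\frac{\lambda}{2\nu}\int_0^t\xi(\sqrt{2\nu}B_{t-s},s)\,ds\Big],$$

where $B$ is a Brownian motion. The Hessian $D^2h$ is $\lambda/2\nu$ times a covariance operator of finite trace. So $D^2h=\pm S^2$ with $S$ symmetric.

At this point of parameter space, (2) is the linearisation of (1). Consequently $W_0^2=(D_b/D_v)\,\mathbb E\|Dh\|^2$, and $\phi_A(0,t)$ is the derivative of $h(0,t)$ in the direction $A\zeta$. This derivative equals the Skorokhod integral of $A^TDh$, because the trace correction $\mathrm{Tr}(A^TD^2h)$ vanishes by antisymmetry. The isometry for that integral [6] gives

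$$\mathbb E\phi_A^2=\mathbb E\|Dh\|^2+\mathbb E\,\mathrm{Tr}\,(A\,D^2h)^2=\mathbb E\|Dh\|^2-\mathbb E\|SAS\|_{\rm HS}^2 .$$

The last step uses the antisymmetry of $SAS$. ∎

### C. One dimension with arbitrary couplings

Work on a ring of length $L$, with $h(\cdot,0)=0$. Let $U_\Lambda$ solve

$$\partial_tU=\mu\partial_x^2U+\lambda_2v\,(1+\partial_xU),\qquad U(\cdot,0)=0.\tag{7}$$

Then $1+\partial_xU_\Lambda$ is the density of passive sliders [7] that start uniformly distributed. It does not depend on $D_\times$.

**Theorem 2.** *For any $\lambda_1,\lambda_2$ and any $\mu,\nu>0$, put*

$$b_*=\frac{2D_\times(\lambda_2-\lambda_1)}{\pi(\mu+\nu)^2}.\tag{8}$$

*As $\Lambda\to\infty$, both $U_\Lambda$ and $\phi_\Lambda-b_*(\ln\Lambda)\,U_\Lambda$ converge in probability, uniformly on bounded time intervals. If $\lambda_2\ne0$ and $t>0$, the limit $U(\cdot,t)$ of $U_\Lambda$ is almost surely not constant.*

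The proof is in Appendix A. In particular $\phi_\Lambda/\ln\Lambda\to b_*U$. Thus $b$ has a continuum limit **if and only if** $D_\times\lambda_2(\lambda_2-\lambda_1)=0$. Otherwise it is dominated by the slider density fluctuations, with a diverging amplitude. This includes $\lambda_1\lambda_2<0$, where Ref. [4] found no effect.

By rescaling, Theorem 2 also describes weak coupling at unit cutoff. The couplings are then $\lambda_i\Lambda^{-1/2}$, lengths are of order $\Lambda$, and times are of order $\Lambda^2$.

### D. Three and more dimensions

We now work in $\mathbb R^d$ with $d\ge3$, at fixed cutoff $\Lambda=1$. Let $\lambda_1=0$ and $\lambda_2=\lambda$. We take $h$ to be the stationary EW surface, with spectrum $S_h=D_v\hat\rho^2/(\nu k^2)$. Put $w_3(t)=t^{1/2}$ and $w_4(t)=\ln t$.

**Theorem 3.** *There is $\lambda_0>0$ such that the following hold for $0<|\lambda|\le\lambda_0$.*

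*(i) Without crosscorrelations $\phi$ is smooth: $\sup_tW_0(t)<\infty$.*

*(ii) For $d=3,4$ and all large $t$,*

$$c\,\Phi\,w_d(t)\le W^2(t)\le C\,[1+\Phi\,w_d(t)].\tag{9}$$

*Moreover, $G(x,t)\ge c\,\Phi\,w_d(|x|^2)$ for large $|x|$ and all $t\ge|x|^2$.*

*(iii) For $d\ge5$, $\sup_tW(t)<\infty$.*

*The positive constants $\lambda_0,c,C$ do not depend on $\Phi\in[0,1]$.*

#### 1. Slider representation

The reversed surface $H_s=h(\cdot,t-s)$ is again a stationary EW surface. Write its noise as $\tilde\xi=\sqrt{2D_v}\,\rho*\zeta$, and let $P_r=e^{\nu r\Delta}$. A slider obeys

$$dX_s=\lambda\nabla H_s(X_s)\,ds+\sqrt{2\mu}\,dB_s,\qquad X_0=0 .\tag{10}$$

We write $\mathbb E_B$ for the average over $B$ alone. Let $Y=X^1-X^2$ be the separation of two sliders with independent Brownian motions on the same surface. Let $\mathcal F_s$ be generated by $\zeta$ and these Brownian motions up to time $s$.

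The field $\phi_A-Ah$ solves (2) with source $(\mu-\nu)\Delta Ah+\lambda\nabla h\cdot\nabla Ah$. Define

$$F_s=\nabla H_s\cdot\nabla AH_s,\qquad \Psi=\mathbb E_B\int_0^tF_s(X_s)\,ds,\qquad J=\mathbb E_B\int_0^t\Delta AH_s(X_s)\,ds,$$

$$\mathcal B=\mathbb E_BAH_t(X_t)-AH_0(0),\qquad \mathcal M=\mathbb E_B\int_0^tA\tilde\xi_s(X_s)\,ds .$$

The Feynman-Kac formula gives $\phi_A(0,t)=-\mathcal B+(\mu-\nu)J+\lambda\Psi$. Itô's formula gives $\mathcal B=(\mu+\nu)J+\lambda\Psi+\mathcal M$. Eliminating $J$,

$$\phi_A(0,t)=\frac{2\nu}{\mu+\nu}(\lambda\Psi-\mathcal B)+\frac{\nu-\mu}{\mu+\nu}\mathcal M .\tag{11}$$

By the Itô isometry,

$$W_0^2(t)=\frac{D_b}{D_v}\mathbb E\mathcal M^2=2D_b\int_0^t\mathbb E\,(\rho*\rho)(Y_u)\,du .\tag{12}$$

Next, perturb the surface to $H_w+\epsilon g_w$ at times $w\ge s$. Let $\delta F[g]$ be the first variation of $F$. Linearising (10),

$$\partial_\epsilon F_u(X_u)=\delta F_u[g_u](X_u)+\lambda\int_{s\vee0}^u\nabla g_w(X_w)\cdot\frac{\partial F_u(X_u)}{\partial X_w}\,dw .\tag{13}$$

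We introduce the responses

$$R(u,w)=\mathbb E\Big[\frac{\partial F_u(X_u)}{\partial X_w}\Big|\mathcal F_w\Big],\qquad \beta_w=\int_w^tR(u,w)\,du,$$

and set $Z_u=\nabla AH_u(X_u)+\lambda\beta_u$ and $Z'_u=\nabla H_u(X_u)$.

A change of $\zeta$ at $(s,y)$ corresponds to $g_u=\sqrt{2D_v}P_{u-s}\rho(\cdot-y)$. By (13), the Clark-Ocone integrand [6] of $\Psi$ at $(s,y)$ is the conditional expectation, given $\zeta$ up to time $s$, of

$$\sqrt{2D_v}\;\mathbb E_B\int_{s\vee0}^t(Z_u\cdot\nabla+Z'_u\cdot\nabla A)P_{u-s}\rho\,(X_u-y)\,du .\tag{14}$$

Also $\mathbb E\Psi=0$, since $F$ is odd under reflection.

Write $[x]=1+|x|$ and $f_r(y)=[y/\sqrt r]^{-d-1}$, and let $\|\cdot\|_q$ be the $L^q$ norm of a random variable. Appendix B proves the following estimates.

**Proposition.** *For small $|\lambda|$, uniformly in $0\le u\le t$:*

*(a) $\|AH_u(X_u)\|_2$, $\|Z_u\|_{20}$ and $\|Z'_u\|_{20}$ are bounded, and $\|X_u\|_2\le C\sqrt u$.*

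*(b) $\mathbb Ef_r(Y_u)\le C(r/u)^{5/4}$ for $u\ge1$ and $r\ge u^{1/10}$.*

*(c) $\mathbb EZ'_u=0$. As $\lambda\to0$ and $u\to\infty$ jointly,*

$$\mathbb EZ_u=\frac{\lambda}{\mu+\nu}\,(\sigma e_1+o(1)),\qquad \sigma=\int\frac{d^dk}{(2\pi)^d}|k_1|S_h(k)>0 .$$

By (b), the integrand of (12) is $O(u^{-9/8})$. This proves (i). Together with (a), it shows that $\mathcal M$ and $\mathcal B$ have bounded second moments. By (5) and (11), it remains to estimate $\Psi$.

#### 2. Lower bound

Starting the slider from $x$ makes $\Psi$ a homogeneous random field. Its spectral measure dominates that of its first Wiener chaos, whose kernel is the mean of (14). The spectral density of this chaos is $\int|\mathcal K(s,k)|^2ds$, where

$$\mathcal K(s,k)=i\sqrt{2D_v}\,\hat\rho(k)\int_{s\vee0}^te^{-\nu k^2(u-s)}\gamma(u,k)\,du,$$

$$\gamma(u,k)=k\cdot\mathbb E\big(e^{ik\cdot X_u}(Z_u-i\,\mathrm{sgn}(k_1)Z'_u)\big).$$

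By (a) and (c), $\gamma=k\cdot\mathbb EZ_u+O(k^2\sqrt u)$. Choose $\lambda_0$ and $u_*$ so that the $o(1)$ in (c) is smaller than $\sigma/4$ for $u\ge u_*$. Then there is $\delta\in(0,1/3)$, depending on $\lambda$, with the following property. For each $k$ in the cone $|k_1|\ge|k|/2$, the real part of $\gamma$ has constant sign and modulus at least $c|k|$ on $u_*\le u\le3\delta/k^2$.

Put $\tau=\delta/k^2$, and suppose $u_*\le\tau\le t/3$. For $s\in[\tau,2\tau]$ and small $k$,

$$\big|\mathcal K(s,k)-e^{-\nu k^2\tau}\mathcal K(s+\tau,k)\big|\ge c|k|\tau,$$

since this combination involves only $u\in[s,s+\tau]$. Squaring and integrating over $s$,

$$\int|\mathcal K(s,k)|^2ds\ge c\,k^2\tau^3=c'|k|^{-4}.\tag{15}$$

This holds in the cone for $t^{-1/2}\le|k|\le k_0$, with $k_0$ independent of $t$. Integration over $k$ gives $\mathbb E\Psi^2\ge c\,w_d(t)$. Integration against $1-\cos(k\cdot x)$ over $|k|\ge1/|x|$ gives the bound on $G$.

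#### 3. Upper bound

Apply Jensen's and Minkowski's inequalities and Plancherel's theorem to (14). This gives

$$\mathbb E\Psi^2\le C\int_{-\infty}^tds\Big(\int_{s\vee0}^t\Gamma(u,u-s)\,du\Big)^2,\tag{16}$$

$$\Gamma(u,r)^2=\sum_{\tilde Z=Z,Z'}\mathbb E\int d^dk\,k^2\hat\rho^2e^{-2\nu k^2r}\big|\mathbb E_B\tilde Z_ue^{ik\cdot X_u}\big|^2 .$$

The weight in the $k$ integral is at most $C[r]^{-1}e^{-\nu k^2[r]}$. We write the square using two sliders, integrate over $k$, and use Hölder's inequality with (a):

$$\Gamma(u,r)^2\le C[r]^{-1-d/2}\big(\mathbb Ef_{[r]}(Y_u)\big)^{9/10}.$$

For $s\ge1$, part (b) bounds the inner integral of (16) by

$$C\int_0^\infty[r]^{-\frac12-\frac d4}\min\Big(1,\frac{[r]}s+s^{-\frac9{10}}\Big)^{\frac9{16}}dr\le C\big(s^{\frac12-\frac d4}+s^{-\frac{81}{160}}\big).$$

For $s<1$ we use $f\le1$, which gives the bound $C\min([s]^{1/2-d/4},\,t[s]^{-1/2-d/4})$. Since $81/160>1/2$, the right side of (16) is $O(w_d(t))$ for $d=3,4$ and bounded for $d\ge5$. This proves Theorem 3. ∎

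## V. Summary and outlook

We have shown that the effect of odd crosscorrelations on a passive field is decided by the couplings, with no threshold in their amplitude.

| Setting | Effect of any $0<\Phi<1$ |
|---|---|
| $\lambda_1=\lambda_2$, $\mu=\nu$, any $d$ | Growth exponent unchanged |
| $d=1$, $\lambda_2(\lambda_2-\lambda_1)\ne0$ | $\phi\simeq b_*U\ln\Lambda$ |
| $d=3$, $\lambda_1=0$, small $\lambda_2\neq0$ | Bounded $W^2$ becomes $W^2\asymp t^{1/2}$ |
| $d=4$, same couplings | Bounded $W^2$ becomes $W^2\asymp\ln t$ |
| $d\ge5$, same couplings | $W^2$ remains bounded |

Some questions remain open. Theorem 2 concerns the continuum limit, and does not give the long-time exponents in 1D at fixed cutoff. Theorem 3 assumes weak advection and $\lambda_1=0$. We expect it to extend to the smooth KPZ phase with $\lambda_1\ne\lambda_2$, but have not proved this. Finally, (6) gives no lower bound at the endpoint $\Phi=1$.

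## Appendix A: Proof of Theorem 2

We use two general results on subcritical stochastic equations.

1. The solution associated with the BPHZ renormalised model solves the original equations with one counterterm for each tree of negative degree. It depends continuously on the model, up to its blow-up time [8].
2. Suppose that stationary centred noises converge and satisfy $\mathrm{Var}\,\mathcal G\le C\,\mathbb E\|D\mathcal G\|_{L^2}^2$ with a uniform constant. Suppose also that all trees other than the noises have degree above $-3/2$. Then the BPHZ models converge in probability [9]. This result is local in space, so it applies on a ring.

By (4), our noises are images of independent white noises under operators that are bounded on $L^2$ uniformly in $\Lambda$. The variance bound is thus the Gaussian Poincaré inequality. The lowest degree of a tree other than a noise is just below $-1$. The first result extends to noise smoothed only in space, by smoothing in time and passing to the limit.

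We apply these results to the system (1), (2), (7). There is no blow-up, because $h$ is the Cole-Hopf solution and the other two equations are affine given $h$. It remains to find the counterterms.

Consider a tree with $m$ noise leaves, of which $m_\eta$ are of type $\eta$. Let it have $j$ free legs, each standing for a factor $v$, $b$ or $1+\partial_xU$. All vertices are binary, so it has $2m+j-2$ differentiated heat kernels. Its degree is just below $m/2+j-2$.

Only even $m$ contribute. Negative degree then requires $j=0$ with $m\le4$, or $j=1$ with $m=2$. A polynomial decoration needs a free leg and makes the degree positive.

The law of the noise is invariant under $(x,\xi,\eta)\to(-x,\xi,-\eta)$. A counterterm therefore vanishes unless $j+m_\eta$ is even. This has three consequences.

- In (1), $m_\eta=0$, so only a constant survives. It does not affect $v$.
- In (7), $m_\eta=0$ and the leg $1+\partial_xU$ is always present, so nothing survives.
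- In (2), each tree has either one $\eta$ leaf or one leg $b$. Only a multiple of $v$ survives.

Two trees contribute to this last term. With $G_\mu,G_\nu$ the heat kernels and primes denoting $\partial_x$, the counterterm is $-c_\Lambda v$, where

$$c_\Lambda=\lambda_2^2\,\mathbb E\big((G_\nu'*\xi)(G_\mu'*G_\mu'*\eta)\big)+\lambda_1\lambda_2\,\mathbb E\big((G_\nu'*G_\nu'*\xi)(G_\mu'*\eta)\big).$$

The first expectation is

$$\frac1L\sum_{k\ne0}(ik)^2(-ik)(-2iD_\times\mathrm{sgn}\,k)\,\hat\rho^2\int_0^\infty s\,e^{-(\mu+\nu)k^2s}ds=\frac{2D_\times}{(\mu+\nu)^2}\,\frac1L\sum_{k\ne0}\frac{\hat\rho^2}{|k|}.$$

The second contains $(ik)(-ik)^2$ instead, and so has the opposite sign. Since $L^{-1}\sum_{k\ne0}\hat\rho^2/|k|-\pi^{-1}\ln\Lambda$ converges, so does $c_\Lambda-\lambda_2b_*\ln\Lambda$. Truncating the heat kernels, as in Ref. [8], changes $c_\Lambda$ only by a convergent amount.

For $\lambda_2\ne0$, the solution of (2) with this counterterm is exactly $\phi_\Lambda-(c_\Lambda/\lambda_2)U_\Lambda$. This proves the convergence statements. The case $\lambda_2=0$ is linear.

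Finally, the local expansion of the limiting density $n=1+\partial_xU$ at time $t$ reads

$$n(y)-n(x)=\lambda_2n(x)\,(\mathcal Z(y)-\mathcal Z(x))+O(|y-x|^{\alpha}),$$

with $\alpha>1/2$ and $\mathcal Z=G'_\mu*G'_\nu*\xi$. The Gaussian field $\mathcal Z$ has spectrum $D_v/(\mu\nu(\mu+\nu)k^2)$. It is therefore almost surely not Hölder continuous of any order above $1/2$, which excludes $n\equiv1$. ∎

## Appendix B: Proof of the Proposition

We study the surface as seen from the slider. This viewpoint has been used for compressible Gaussian flows with a spectral gap [10]. The EW surface has no gap, so we derive the required estimates directly.

We take $|\lambda|\le1$, and the constants below do not depend on $\lambda$. Set $X_s=B_s=0$ for $s<0$, and

$$H_u^{a,a'}=\int_a^{a'}P_{u-s}\tilde\xi_s\,ds .$$

On a bounded time interval, each derivative of $H$ or $AH$ is at most $N\sqrt{\ln(2+|x|)}$, where $N$ has Gaussian tails. The slider and its Jacobian thus have all moments on such intervals. This justifies the differentiations below and the finiteness of the quantities in our self-consistent inequalities.

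Lemmas 2 and 3 are needed under two laws. The first is $\mathbb P$, for which we set $s_0=-\infty$. The second is any *tilted law* $\mathbb P'$ with an $\mathcal F_a$-measurable density at most $e^\ell$, where $\ell\ge2$. For it we set $s_0=a+\ell^{18}$. The constants will not depend on the tilt. Noises after time $a$ are unaffected by it, and

$$\|\cdot\|_{q,\mathbb P'}\le e\,\|\cdot\|_{q+\ell,\mathbb P}.\tag{B1}$$

### 1. Gaussian fields at the slider

**Lemma 1.** *Let $g_1,\dots,g_n$ be centred, jointly Gaussian fields with spectra in the support of $\hat\rho$. Suppose the covariance matrix of $(g_i(x_i))_i$ has operator norm at most $C_0$ for all deterministic $x_i$. Then for fixed $y_0$, arbitrary random points $y_1,\dots,y_n$, $\epsilon>0$ and $q\ge1$,*

$$\Big\|\prod_i(1+|g_i(y_i)|)\,[y_i-y_{i-1}]^{-\epsilon}\Big\|_q\le(C_\epsilon\sqrt q)^n .$$

*Proof.* Increasing $q$ by a constant factor, we may assume $q\epsilon\ge d+1$. There is a Schwartz function $\vartheta$ with $g_i=\vartheta*g_i$. By Jensen's inequality,

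$$(1+|g_i(y_i)|)^q\le C^q\int[y_i-x_i]^{-2d-2}(1+|g_i(x_i)|)^qdx_i .$$

Since $[x+y]\le[x][y]$, the $q$-th power of the product is at most

$$C^{qn}\int\prod_i[x_i-x_{i-1}]^{-d-1}(1+|g_i(x_i)|)^q\,dx_i,\qquad x_0=y_0 .$$

Now use $(1+|g|)^q\le(C\sqrt q)^qe^{|g|^2/4C_0}$ and $\mathbb E\exp(\sum_i|g_i(x_i)|^2/4C_0)\le C^n$. ∎

**Lemma 2.** *Let $M$ be a Fourier multiplier bounded by $|k|^m$, with $m\in\{0,1,2\}$. For $s_0\le s\le w\le u$,*

$$\|MP_{u-s}H_s(X_w)\|_q\le Cq^{2/3}[u-s]^{-1/6-m/2}.$$

*Proof.* Let $\tau_j=2^j[u-s]$ and $a_j=1+u-\tau_j$. Then $P_{u-s}H_s=\sum_{j\ge0}H_u^{a_{j+1},a_j}$. Under $\mathbb P$, the field $MH_u^{a_{j+1},a_j}$ is independent of $\mathcal F_{a_{j+1}}$. Since $d\ge3$, its standard deviation is at most $C\tau_j^{-1/4-m/2}$.

Let $V=\sqrt q+\sup_{s'}\|\nabla H_{s'}(X_{s'})\|_q$, with the supremum up to a finite horizon. By (10), $\|[X_w-X_{a_{j+1}}]\|_q\le C\tau_jV$. Lemma 1 with $n=1$, $y_0=X_{a_{j+1}}$ and $\epsilon=1/24$ bounds the norm of the $j$-th term by

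$$C\sqrt q\,V^{1/24}\tau_j^{-5/24-m/2}.\tag{B2}$$

Taking $m=1$ and $s=w=u$ gives $V\le C\sqrt q\,V^{1/24}$. Hence $\sqrt q\,V^{1/24}\le Cq^{2/3}$, whatever the horizon. Summing (B2) proves the claim under $\mathbb P$.

Under $\mathbb P'$, (B1) bounds the $j$-th term by $C(q\ell)^{2/3}\tau_j^{-5/24-m/2}$. If $\tau_j\ge\ell^{16}/2$, this is at most $Cq^{2/3}\tau_j^{-1/6-m/2}$, as required.

For the remaining terms, define $V_i$ like $V$, but under $\mathbb P'$ and with $s'\ge a+i\ell^{16}$. If $s\ge a+(i+1)\ell^{16}$, these terms have $a_{j+1}\ge a+i\ell^{16}$. So they satisfy (B2) with $V_i$. Therefore

$$V_0\le C(q\ell)^{2/3},\qquad V_{i+1}\le C\sqrt q\,V_i^{1/24}+Cq^{2/3}.$$

It follows that $V_i\le Cq^{2/3}\ell^{24^{-i}}$. Taking $i=\lceil\ell\rceil$ proves the claim for $s\ge s_0$. ∎

### 2. Products of curvatures

Let $K(u,s)=\nabla^2P_{u-s}H_s(X_u)$, a Hessian matrix.

**Lemma 3.** *Fix $p\ge1$. For $s_0\vee0\le u_0<\dots<u_n$, the norm $\|\prod_i|K(u_i,u_{i-1})|\|_p$ is bounded by a function $\mathcal A_n$ of the time differences such that*

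$$\int_{u_0<u_1<\dots<u_n}[u_n-u_0]^{1/12}\mathcal A_n\,du_1\cdots du_n\le C_p^n .$$

*Proof.* Let $I_i$ be the interval from $u_{i-1}$ to $u_i$, and $r_i$ its length. Put $d_i=1+\mathrm{diam}\,X(I_i)$ and $\mathcal D=\mathbb E\prod_id_i$. We split the surface into an old part, $P_{w-u_0}H_{u_0}$, and a new part generated after $u_0$.

*Step 1: displacements.* By (10), $d_i$ is at most a product of three factors. They come from $B$, from the old velocity and from the new velocity. We estimate the three products over $i$ in $L^3$.

The Brownian product is at most $C^n\prod[r_i]$, by independence.

For the old velocity, Lemma 2 gives

$$\Big\|1+\int_{I_i}|\nabla P_{w-u_0}H_{u_0}(X_w)|\,dw\Big\|_{3n}\le C([r_i]+x_i).$$

Here $x_i$ is the integral of $(n/[w-u_0])^{2/3}$ over the part of $I_i$ with $w\le u_0+n$. Since $\sum x_i\le3n$, Hölder's inequality bounds this product by $C^n\prod[r_i]$.

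For the new velocity, the $i$-th factor is at most $[r_i]$ times the average over $s_i\in I_i$ of $1+|g_i(X_{s_i})|$, where

$$g_i=\sqrt{\theta_i}\,\nabla H_{s_i}^{u_0,s_i},\qquad \theta_i=r_i/[r_i].$$

The covariances of these fields are at most $C\sqrt{\theta_i\theta_j}\,[s_i-s_j]^{-3/2}$. The $\theta_j$ with $s_j$ in any unit interval sum to at most $3$. Schur's test with weights $\sqrt{\theta_j}$ thus verifies the hypothesis of Lemma 1. Apply that lemma conditionally on $\mathcal F_{u_0}$, with $\epsilon=1/12$. Using $[X_{s_i}-X_{s_{i-1}}]\le d_id_{i-1}$, this product is at most $C^n\mathcal D^{1/6}\prod[r_i]$.

Altogether $\mathcal D\le C^n\mathcal D^{1/6}\prod[r_i]^3$, and so

$$\mathcal D\le C^n\prod_i[r_i]^4.\tag{B3}$$

*Step 2: curvatures.* Let $\kappa(r)=r^{-1/2}[r]^{-2/3}$, and now set $g_i=\kappa(r_i)^{-1}\nabla^2H_{u_i}^{u_0,u_{i-1}}$. For $i\le j$, the covariance of $g_i$ and $g_j$ is at most

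$$\frac{C[u_j-u_{i-1}]^{-5/2}}{\kappa(r_i)\kappa(r_j)}\le C\sqrt{r_ir_j}\,[u_j-u_{i-1}]^{-7/6}.$$

Schur's test with weights $\sqrt{r_j}$ applies, because $[r]^{-7/6}$ is integrable. Lemma 1 with $\epsilon=\min(1/4p,1/96)$, together with (B3), gives

$$\Big\|\prod_i(1+|g_i(X_{u_i})|)\Big\|_{2p}\le C_p^n\prod_i[r_i]^{1/24}.$$

Furthermore,

$$|K(u_i,u_{i-1})|\le(1+|g_i(X_{u_i})|)\,\big(\kappa(r_i)+|\nabla^2P_{u_i-u_0}H_{u_0}(X_{u_i})|\big).$$

By Hölder's inequality and Lemma 2 with $q=2pn$, we may take

$$\mathcal A_n=C_p^n\prod_i[r_i]^{1/24}\big(\kappa(r_i)+n^{2/3}[u_i-u_0]^{-7/6}\big).$$

Use $[u_n-u_0]\le\prod[r_i]$ and expand the product. Where the first summand is chosen, integrate over $r_i$, noting that $\kappa(r)[r]^{1/8}$ is integrable. At the $j$ indices where the second is chosen, use $[r_i]\le[u_i-u_0]$ and integrate over the ordered times $u_i$. These integrals give $(Cn^{2/3})^j/j!\le e^{Cn}$. There are $2^n$ terms, so the claim follows. ∎

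### 3. Response of the slider: proof of (a)

In this subsection $F$ may be either $\nabla H\cdot\nabla AH$ or $\nabla H$. Fix $p=\max(480,2d+2)$.

Given $\mathcal F_s$, the later noise is statistically homogeneous. Displacing the slider by $z$ at time $s$ therefore has the same effect, in law, as replacing $H_s$ by $H_s(\cdot+z)$. Differentiating in $z$ and using (13) gives the Ward identity

$$R(u,s)=\mathbb E\Big[\tilde K(u,s)+\lambda\int_s^uK(w,s)R(u,w)\,dw\,\Big|\,\mathcal F_s\Big],\tag{B4}$$

where $\tilde K(u,s)=\delta F_u[\nabla P_{u-s}H_s](X_u)$. By Lemma 2, $\|\tilde K(u,s)\|_{2p}\le C[u-s]^{-7/6}$.

Iterate (B4). For small $|\lambda|$, Lemma 3 with exponent $2p$ shows that the series converges and the remainder vanishes. Hence, for $s\ge s_0\vee0$,

$$\|R(u,s)\|_p\le\omega(u-s),\qquad \int_0^\infty[r]^{1/12}\omega(r)\,dr\le C .\tag{B5}$$

After integration over $u$, the terms beyond the first contribute $O(\lambda)$. Lemma 2 and (B5) give the first three bounds in (a).

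Now let $N_I=\int_I\nabla H_u(X_u)\,du$ for a time interval $I$. Its mean under $\mathbb P$ vanishes by reflection symmetry. Put $\beta^I_s=\int_{u\in I,\,u\ge s}R(u,s)\,du$, with $F=\nabla H$. By (13), the Clark-Ocone integrands of $N_I$ with respect to $B$ and $\zeta$ are $\sqrt{2\mu}\,\beta_s^I$ and

$$\sqrt{2D_v}\;\mathbb E\Big[\int_{s\vee0}^\infty(1_I(w)+\lambda\beta_w^I)\nabla P_{w-s}\rho(X_w-y)\,dw\,\Big|\,\mathcal F_s\Big].$$

We have $\|\nabla P_r\rho\|_{L^2}\le C[r]^{-5/4}$. Both integrands therefore have $L^p$ norm at most $j(s)=\int_I\omega'(u-s)\,du$, where $\omega'$ vanishes at negative times and obeys the integral bound in (B5). Since $j\le C$,

$$\int j^2ds\le C|I|,\qquad \int_{s<\inf I}j^2ds\le C\int\omega'(r)\min(r,|I|)\,dr\le C|I|^{11/12}.$$

The Burkholder inequality gives, under $\mathbb P$,

$$\|N_I\|_p\le C|I|^{1/2},\qquad \|\mathbb E[N_I|\mathcal F_{\inf I}]\|_p\le C|I|^{11/24}.\tag{B6}$$

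The first bound completes the proof of (a).

We also need a tilted version. Let $T$ be large, and let $\mathbb P'$ have an $\mathcal F_a$-measurable density at most $2T^2=e^\ell$. If $I$ starts at $a$ and $|I|\ge T^{1/10}$, then

$$\|N_I\|_{p,\mathbb P'}\le C|I|^{1/2}.\tag{B7}$$

To see this, split $N_I$ into three parts.

- The integral up to $s_0$ has norm $O(\ell^{19})$, by (B1) and Lemma 2.
- The conditional mean of the rest, given $\mathcal F_{s_0}$, has norm at most $C(2T^2)^{1/p}|I|^{11/24}\le C|I|^{1/2}$, by (B6).
- The stochastic integral from $s_0$ onwards is estimated as above, since (B5) holds under $\mathbb P'$.

### 4. Two sliders: proof of (b)

Write $T=u$. We may assume that $T$ is large and $r\le T$. For a ratio $Q\ge2$, let

$$r_j=Q^jr,\qquad t_j=T+r-r_j,\qquad m_j=\mathbb Ef_{r_j}(Y_{t_j}),$$

as long as $r_j\le T$.

Over the interval $I$ from $t_{j+1}$ to $t_j$, the separation changes by $\mathcal N+\lambda(N_I^1-N_I^2)$. Here $\mathcal N$ is Gaussian, independent of $\mathcal F_{t_{j+1}}$, with variance $4\mu(Q-1)r_j$ per coordinate. For fixed $y$,

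$$\mathbb Ef_{r_j}(y+\mathcal N)\le C_1Q^{-d/2}f_{r_{j+1}}(y),$$

with $C_1$ independent of $Q$. Indeed, the density of $\mathcal N$ is at most $Cr_{j+1}^{-d/2}f_{r_{j+1}}$. This suffices if $|y|^2\le r_{j+1}$, and also on the event $|y+\mathcal N|\le|y|/2$. In the remaining case, $f_{r_j}(y/2)\le CQ^{-(d+1)/2}f_{r_{j+1}}(y)$.

The drift is handled by the inequality

$$f_r(y+\lambda z)\le f_r(y)\big(1+C|\lambda|\,[z/\sqrt r]^{d+1}\big).$$

In the resulting error term, use $f_{r_j}(y+\mathcal N)\le f_{r_{j+1}}(y)[\mathcal N/\sqrt{r_j}]^{d+1}$. Then pass to the tilted law with density proportional to $f_{r_{j+1}}(Y_{t_{j+1}})+T^{-2}$. This density is at most $2T^2$. The Cauchy-Schwarz inequality and (B7) give

$$m_j\le\big(C_1Q^{-d/2}+C_Q|\lambda|\big)\,(m_{j+1}+T^{-2}).$$

Since $d/2>5/4$, we can choose first $Q$ and then $\lambda_0$ so that the prefactor is at most $Q^{-5/4}$. Iteration yields $m_0\le C(r/T)^{5/4}$.

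### 5. Mean response: proof of (c)

Reflection symmetry gives $\mathbb EZ_u'=0$.

We first establish a weak coupling limit. Take two fields of the form in Lemma 2, both evaluated at $X_u$, with all time differences fixed. We claim that, as $\lambda\to0$, the mean of their product converges to its Gaussian value at a fixed point, uniformly in $u$.

To prove this, let $a=u-\tau$. The parts of the fields generated before $a$ have norm $O(\tau^{-1/6})$, by Lemma 2. The remaining parts are independent of $X_u^0=X_a+\sqrt{2\mu}(B_u-B_a)$. Also $\|X_u-X_u^0\|_q\le C_q|\lambda|\tau$. By Lemma 1 applied to their gradients, replacing $X_u$ by $X_u^0$ costs $O_\tau(\lambda)$. Letting $\lambda\to0$ and then $\tau\to\infty$ proves the claim.

For $F=\nabla H\cdot\nabla AH$, the kernel $\tilde K$ is a sum of two such products. Their Gaussian values cancel, because $A$ is antisymmetric. Dominated convergence, with the bound $[r]^{-7/6}$, therefore gives

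$$\mathbb E\beta_u=\int_u^t\mathbb E\tilde K(w,u)\,dw+O(\lambda)=o(1),$$

uniformly in $u$ and $t$.

Finally, apply Itô's formula to $w\mapsto\partial_iAe^{(\mu+\nu)(u-w)\Delta}H_w(X_w)$. The Laplacian terms cancel and the initial value has zero mean, so

$$\mathbb E\,\partial_iAH_u(X_u)=\lambda\int_0^u\mathbb E\big(\nabla H_w\cdot\nabla\partial_iAe^{(\mu+\nu)(u-w)\Delta}H_w\big)(X_w)\,dw .$$

By Lemma 2, the integrand is $O([u-w]^{-7/6})$. Its Gaussian value is

$$\int\frac{d^dk}{(2\pi)^d}\,k^2k_i\,\mathrm{sgn}(k_1)\,S_h(k)\,e^{-(\mu+\nu)k^2(u-w)} .$$

The integral of this over $u-w\in(0,\infty)$ is $\delta_{i1}\sigma/(\mu+\nu)$. Dominated convergence proves (c). ∎
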